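\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}

\title[The conjugacy class exponent of semisimple groups]{On the conjugacy class exponent of semisimple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G15, 20E45, 20G30, 20G41}
\keywords{Semisimple algebraic groups, products of conjugate elements, generalized torsion}

\begin{document}

\begin{abstract}
An element $a$ of a group has finite generalized order if some non-empty product of conjugates of $a$ equals $1$. A conjecture made by Witte in 1998 amounts to saying that this holds in $G(K)$ for every semisimple group $G$ over a field $K$ of characteristic zero. We disprove the conjecture, with simply connected counterexamples of every Dynkin type other than $G_2$ and $F_4$. We prove it for all isotropic groups, with a bound on the number of conjugates that depends only on $\dim G$. In addition, we show that it holds over a finitely generated field $K$ if and only if $K$ is a number field.
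\end{abstract}

\maketitle

\section{Introduction}

\subsection{Products of conjugate elements and Witte's conjecture}

The normal closure of an element $a$ of a group $\Gamma$ consists of the products of conjugates of $a$ and of $a^{-1}$. In a finite group the conjugates of $a^{-1}$ are superfluous, but in an infinite group they may be needed. Let $C$ be the conjugacy class of $a$. The {\it generalized order} $e(a)=e_\Gamma(a)$ is the least $k\geq 1$ with $1\in C^k$, and $e(a)=\infty$ if there is no such $k$; see \cite{BSS}. The products of conjugates of $a$ fill the normal closure exactly when $e(a)<\infty$. Following \cite{GMZ}, we call $e(\Gamma)=\sup_a e(a)$ the {\it conjugacy class exponent} of $\Gamma$.

Let $G$ be a semisimple group over a field $K$ of characteristic zero, and let $a,b\in G(K)$. Witte \cite{Wi} conjectured that $b$ is a product of conjugates of $a$ whenever every normal subgroup containing $a$ contains $b$. In other words, he expected a positive answer to the following question.

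\textbf{Problem 1}. Is $e(a)$ finite for every $a\in G(K)$?

The cases verified in \cite{Wi} include the groups $\SL_n(K)$, the orthogonal and symplectic groups, and all semisimple groups over local fields. For Chevalley groups, uniform bounds come from the estimates of covering numbers in \cite{EGH,GS}. Garonzi, Montijo and Zalesski \cite{GMZ} recently bounded the conjugacy class exponent of every finite simple group. This suggests a quantitative version of Problem 1.

\textbf{Problem 2}. Find conditions under which $e(G(K))$ is bounded independently of $K$.

\subsection{The conjugacy class exponent of semisimple groups}

Our first result is that Witte's conjecture is false.

\begin{theor}\label{tA}
Let $\Phi$ be an irreducible root system other than $G_2$ and $F_4$. There are a finitely generated field $K$ of characteristic zero, a simply connected $K$-group $G$ of type $\Phi$ and an element $a\in G(K)$ with $e(a)=\infty$. In addition:

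$(1)$ if $\Phi\neq E_8$, then one can take $K=\QQ(t)$;

$(2)$ if $\Phi$ is $A_n$ $(n\geq 2)$, $D_{2n+1}$ or $E_6$, then there are such examples over $\QQ(t)$ of every isogeny type.
\end{theor}

All counterexamples must involve anisotropic groups, as the next theorem shows.

\begin{theor}\label{tB}
Let $G$ be a semisimple group of dimension $d$ over a field $K$ of characteristic zero, all of whose almost $K$-simple factors are isotropic. There are positive integers $c,E,N$, depending only on $d$, such that:

$(1)$ $e(G(K))\leq c$;

$(2)$ if $G$ is absolutely simple and adjoint and $1\neq a\in G(K)$, then every $N$-th power in $G(K)$ is a product of $E$ conjugates of $a$.
\end{theor}

The dependence on $d$ cannot be removed, since $e(\SL_n(K))\geq n$ for $n\geq 4$ by \cite[\S 6.3]{GMZ}. Our constants are not explicit. We also determine the finitely generated fields over which the conjecture is true.

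\begin{theor}\label{tC}
Let $K$ be a finitely generated field of characteristic zero. Then Problem $1$ has a positive answer for all semisimple $K$-groups if and only if $K$ is a number field.
\end{theor}

The exception of $G_2$ in Theorem \ref{tA} is necessary (Proposition \ref{g2}). So $F_4$ is the only type for which we do not decide whether a simply connected counterexample exists. Table \ref{tab} collects the results.

\begin{table}[h]
\caption{Generalized orders in $G(K)$ for $G$ absolutely almost simple}\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$G$ & $K$ & $e(a)$ & reference\\ \hline
isotropic & any & $\leq c(\dim G)$ & Corollary \ref{iso}\\
anisotropic, type $G_2$ & any & $\leq 4$ & Proposition \ref{g2}\\
any & number field & finite & Theorem \ref{tC}\\ \hline
$A_n,B_n,C_n,D_n,E_6,E_7$ & $\QQ(t)$ & can be $\infty$ & Proposition \ref{herm}\\
$E_8$ & a function field & can be $\infty$ & Proposition \ref{e8}\\ \hline
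\end{tabular}
\end{center}
\end{table}

The proof for isotropic groups has some resemblance to the method of \cite{GMZ}. There one multiplies conjugates so as to remove the parts of an element one at a time, using the Jordan decomposition or a parabolic subgroup, and one exploits factorizations into unipotent elements; see \cite[Lemmas 2.2, 2.13 and \S 7]{GMZ}. In characteristic zero, non-trivial unipotent elements have infinite order, and the character theory used for semisimple elements is not available. Instead we remove the semisimple part by a norm from a splitting field, using a theorem of Gille \cite{Gi}. We then show that a power of any non-central class absorbs unipotent factors. The case of number fields is deduced from the isotropic case over their completions, by an argument modelled on Margulis's proof of the factor theorem \cite[Ch.~IV]{Ma}. The counterexamples are loop groups in the sense of Gille and Pianzola \cite{GP}.

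{\it Notation}. All fields have characteristic zero. Semisimple groups are connected, and a {\it simple} algebraic group is an absolutely almost simple one. We write $G(K)^+$ for the subgroup generated by the unipotent elements of $G(K)$, and $G_{\rm ad}$ for the adjoint group. The fixed subgroup of a group $A$ of automorphisms of $H$ is $H^A$, and $H^\circ$ is the identity component. We put $g^x=x^{-1}gx$. An element is {\it real} if it is conjugate to its inverse.

\section{Some known facts and first observations}

\subsection{General remarks}

\begin{lemma}\label{gen}
Let $\Gamma$ be a group and $g\in\Gamma$.

$(1)$ We have $e(g)\leq n\,e(g^n)$ for $n\geq 1$, and $e(f(g))\leq e(g)$ for every homomorphism $f$ defined on $\Gamma$.

$(2)$ If $g$ is central, then $e(g)$ is the order of $g$.

$(3)$ In a finite direct product, an element has finite generalized order if all its components do.

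$(4)$ If $x^2=1$ and $(xg)^2$ is real, then $e(g)\leq 4$.
\end{lemma}

\begin{proof}
Items (1) and (2) are clear. For (3), note that $1\in C^k$ implies $1\in C^{kl}$ for all $l\geq 1$. For (4), note that $(xg)^2=g^xg$; compare \cite[Lemma 2.1]{GMZ}.
\end{proof}

\subsection{Some known facts about isotropic groups}\label{ss}

Let $G$ be a simple isotropic $K$-group. Let $S$ be a maximal split torus, $L$ its centralizer, and $LU$, $LU^-$ two opposite minimal parabolic $K$-subgroups with unipotent radicals $U$, $U^-$.

\begin{lemma}\label{BT} {\rm \cite{BT1,BT2}}
$(1)$ The group $G(K)^+$ is Zariski dense in $G$. Every unipotent element of $G(K)$ is conjugate in $G(K)$ to an element of $U(K)$.

$(2)$ Some $n_0\in G(K)^+$ normalizes $S$ and interchanges $U$ and $U^-$. The set $Un_0LU$ is open in $G$, and its set of $K$-points is $U(K)n_0L(K)U(K)$.

$(3)$ $G(K)=U(K)U^-(K)U(K)L(K)$.
\end{lemma}

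Recall that $R$-equivalence on $G(K)$ is generated by the pairs $f(0),f(1)$, where $f$ is a rational $K$-map from the affine line to $G$ that is defined at $0$ and $1$.

\begin{lemma}\label{Gille} {\rm \cite[Th\'eor\`eme 7.2]{Gi}}
If $G$ is simple, simply connected and isotropic, then $G(K)^+$ is the set of elements that are $R$-equivalent to $1$.
\end{lemma}

\section{Isotropic groups}

Until Corollary \ref{iso}, $G$ is a simple adjoint isotropic $K$-group of dimension $d$, and we keep the notation of \S\ref{ss}. Thus $G=\Aut(\mathfrak g)^\circ$, where $\mathfrak g=\Lie G$.

\begin{lemma}\label{pow}
There are positive integers $N,m$, depending only on $d$, such that $g^N$ is a product of $m$ unipotent elements of $G(K)$ for every $K$-automorphism $g$ of $\mathfrak g$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the absolute root system, $\tilde G$ the simply connected cover and $Z$ its centre. Finitely many root systems have dimension $d$. Let $N$ be a common multiple of the corresponding numbers $6\,|Z|\,|\Aut\Phi|$.

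We first show that $g^N\in G(K)^+$. We have $g^6\in G(K)$, and $H^1(K,Z)$ is killed by $|Z|$. So $g^{6|Z|}$ is the image of some $h\in\tilde G(K)$. Let $h=su$ be the Jordan decomposition, and let $T$ be a maximal $K$-torus containing $s$. The Galois group of the splitting field $K'$ of $T$ embeds in $\Aut\Phi$. The norm morphism $R_{K'/K}(T_{K'})\to T$ sends $s$ to $s^{[K':K]}$, and its source is an open subset of an affine space. So $s^{[K':K]}$ is $R$-equivalent to $1$, and it lies in $\tilde G(K)^+$ by Lemma \ref{Gille}. As $s$ and $u$ commute, $h^{|\Aut\Phi|}\in\tilde G(K)^+$. Hence $g^N\in G(K)^+$.

Suppose that no $m$ exists. The unipotent elements of $G(K)$ are the maps $\exp(\ad X)$ with $X\in\mathfrak g$ and $\ad X$ nilpotent. So for each $i$ there is a triple $(K_i,\mathfrak g_i,g_i)$ as above such that $g_i^N$ is not a product of $i$ such maps. Let $(K,\mathfrak g,g)$ be a non-principal ultraproduct of these triples.

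Then $K$ has characteristic zero and $\dim\mathfrak g=d$. The algebra $\mathfrak g$ is absolutely simple. Indeed, by Burnside's theorem this means that the products of at most $d^2$ operators $\ad X$ span the full matrix algebra, which is a first-order condition. Also $\mathfrak g$ has a non-zero nilpotent element, so its adjoint group is isotropic. By the previous paragraph, $g^N$ is a product of some number $j$ of maps $\exp(\ad X)$. By \L o\'s's theorem the same holds for $g_i^N$ for infinitely many $i$, a contradiction.
\end{proof}

Put $B=U(K)U^-(K)$. This set contains $1$ and is normalized by $L(K)$.

\begin{lemma}\label{abs}
Let $1\neq a\in G(K)$, and let $C$ be the set of $G(K)^+$-conjugates of $a$. Then $yB\subseteq C^{4d}$ for some $y\in L(K)$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the class of $a$ over the algebraic closure, and let $X_k$ be the closure of $\mathcal C^k$. Each $X_k$ is irreducible. If $\dim X_k=\dim X_{k+1}$, then $X_kc=X_{k+1}$ for all $c\in\mathcal C$. In this case $X_k$ is stable under right multiplication by the group generated by $\mathcal C\mathcal C^{-1}$, which is $G$. It follows that $X_d=G$.

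By Lemma \ref{BT}(1), $C^d$ is Zariski dense. So it contains an element $u_1nu_2$ with $u_1,u_2\in U(K)$ and $n\in n_0L(K)$. Conjugating by $U(K)$, we get $un,\,nu\in C^d$, where $u=u_2u_1$. Note that $n^2\in L(K)$.

Choose a cocharacter $\lambda$ of $S$ whose weights on $\Lie U$ are positive. The cocharacter $\mu=\lambda\cdot n\lambda^{-1}n^{-1}$ has the same property. Let $r=j^N$ for a positive integer $j$, and put $t=\lambda(r)$. Then $t\in G(K)^+$ by Lemma \ref{pow}. So $C^{2d}$ contains
$$t(un)t^{-1}\cdot nu=(tut^{-1})\,z\,u\in zU(K),\qquad\text{where } z=\mu(r)n^2\in L(K).$$
As $\mu(r)$ commutes with $n^2$, the eigenvalues of $\Ad z$ on $\Lie U$ have the form $r^i\xi$, with $i>0$ and $\xi$ an eigenvalue of $\Ad n^2$. Choose $j$ so that none of them is $1$.

Now $1-\Ad z^{-1}$ is invertible on each factor of the lower central series of $U(K)$. Conjugation by an element $x$ of a term of this series changes the $U$-component of an element of $zU(K)$ by $(1-\Ad z^{-1})x$, modulo the next term. By induction along the series, $U(K)$ acts transitively on $zU(K)$ by conjugation. Hence $zU(K)\subseteq C^{2d}$. Conjugating by $n_0$ gives $z^{n_0}U^-(K)\subseteq C^{2d}$. So we can take $y=zz^{n_0}$.
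\end{proof}

\begin{prop}\label{cov}
With $C$ as in Lemma {\rm\ref{abs}} and $E=24dmN$, the set $C^E$ contains $g^N$ for every $g\in G(K)$. In particular, $1\in C^E$.
\end{prop}

\begin{proof}
By Lemma \ref{BT}(1),(3), every unipotent element of $G(K)$ lies in
$$U(K)U^-(K)U(K)U^-(K)U(K)\subseteq B^3.$$
So $B^{3m}$ contains all $N$-th powers, by Lemma \ref{pow}. Put $M=6mN$. Since $y$ normalizes $B$, we have
$$y^MB^M=(yB)^M\subseteq C^{4dM}=C^E.$$
The element $y^{-M}g^N$ is a product of two $N$-th powers. It therefore lies in $B^{6m}\subseteq B^M$, and so $g^N\in y^MB^M$.
\end{proof}

\begin{corol}\label{iso}
Let $G$ be a semisimple $K$-group whose almost $K$-simple factors are isotropic. Then $e(G(K))$ is bounded in terms of $\dim G$.
\end{corol}

\begin{proof}
We have $G_{\rm ad}(K)=\prod_iG_i(K_i)$, where $K_i/K$ is finite and $G_i$ is simple, adjoint and isotropic over $K_i$. Let $E'$ be a common multiple of the constants $E$ for all dimensions up to $\dim G$. Let $a\in G(K)$. By Proposition \ref{cov}, some product of $E'$ conjugates of the image of $a$, by elements of $G_{\rm ad}(K)^+$, equals $1$. Unipotent elements lift to $G(K)$, so a product of $E'$ conjugates of $a$ is central. The centre has order at most $2^{\dim G}$, and hence $e(a)\leq 2^{\dim G}E'$.
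\end{proof}

\section{Some anisotropic groups of small rank}

\subsection{Groups of type $A_1$}

The smallest counterexample comes from the classical residue map of a valued division algebra. For instance, one can take $K=\QQ(t)$, $\pi=t$ and $p=2$ below.

\begin{prop}\label{a1}
Let $K$ have a discrete valuation $v$ with uniformizer $\pi$ and residue field $k$ of characteristic zero. Let $p$ be a prime that is not a square in $k$. Let $D$ be the quaternion $K$-algebra with $i^2=p$, $j^2=\pi$, $ij=-ji$. Then $a=(1+i)/(1-i)$ has infinite generalized order in the group $\SL_1(D)(K)$ of elements of reduced norm $1$.
\end{prop}

\begin{proof}
The extension $K(i)/K$ is unramified, with residue field $k(\sqrt p)$. For $z,w\in K(i)$ the reduced norm of $z+wj$ is $z\bar z-\pi w\bar w$. The two terms, if non-zero, have valuations of different parity. So if the norm is $1$, then $v(z)=0$ and $v(w)\geq 0$. We have
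$$(z+wj)(z'+w'j)=(zz'+\pi w\bar w')+(zw'+w\bar z')j.$$
Therefore the residue of $z$ defines a homomorphism $\SL_1(D)(K)\to k(\sqrt p)^\times$. It sends $a$ to $(1+\sqrt p)/(1-\sqrt p)$, which has infinite order. Now use Lemma \ref{gen}(1),(2).
\end{proof}

\subsection{Groups of type $G_2$}

The next argument is close to Wonenburger's work \cite{Wo} on products of involutions. We refer to \cite[Ch.~1, 2]{SV} for octonion algebras.

\begin{prop}\label{g2}
If $G$ is anisotropic of type $G_2$, then $e(G(K))\leq 4$.
\end{prop}

\begin{proof}
Here $G(K)$ is the automorphism group of an octonion division algebra $O$. Let $g\in G(K)$. It acts on the $7$-dimensional space of pure octonions as a rotation, so it fixes a pure $i\neq 0$. Choose a pure $u\neq 0$ orthogonal to $i$. If $gu=\pm u$, put $x=1$.

Otherwise put $b=u+gu$ and $c=u-gu$, so that $b$ is orthogonal to $i$ and $c$. Choose a pure $f\neq 0$ orthogonal to $b,i,c,bi,bc$. Then $1,b,f,bf$ span a quaternion subalgebra $Q$, and $i,c\in Q^\perp$. Let $x$ be the automorphism that acts as $1$ on $Q$ and as $-1$ on $Q^\perp$. Then $xgu=u$ and $xgi=-i$.

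In both cases $x^2=1$, and $(xg)^2$ is the identity on the quaternion subalgebra $Q'$ generated by $i$ and $u$. Write $O=Q'\oplus Q'\ell$. Then $(xg)^2$ has the form $\alpha+\beta\ell\mapsto\alpha+(p\beta)\ell$, with $p\in Q'$ of norm $1$. Choose $q\in Q'$ with $qpq^{-1}=\bar p=p^{-1}$. The automorphism $\alpha+\beta\ell\mapsto q\alpha q^{-1}+(q\beta q^{-1})\ell$ conjugates $(xg)^2$ to its inverse. So Lemma \ref{gen}(4) applies.
\end{proof}

\section{Anisotropic groups over function fields}

\subsection{A retraction}

Let $H$ be a semisimple group over a field $k$. Let $\theta_1,\ldots,\theta_r$ be commuting $k$-automorphisms of $H$ with $\theta_i^2=1$, and let $A$ be the group they generate. Put $K'=k(\tau_1,\ldots,\tau_r)$, with $\tau_i$ independent variables, and $K=k(\tau_1^2,\ldots,\tau_r^2)$. Let $\sigma_i\in{\rm Gal}(K'/K)$ change the sign of $\tau_i$ only. Galois descent gives a $K$-form $G$ of $H$ with
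$$G(K)=\{g\in H(K'):\ \sigma_i(g)=\theta_i(g)\text{ for all }i\}.$$
Note that $H^A(k)\subseteq G(K)$. The following fact belongs to the Bruhat--Tits theory of anisotropic loop groups, see \cite[\S 7]{GP}. We give a direct proof.

\begin{lemma}\label{ret}
Suppose that $H^A$ contains no non-trivial split $k$-torus. Then $H^A(k)$ is a retract of $G(K)$. Consequently, every central element of $H^A(k)$ of infinite order has infinite generalized order in $G(K)$.
\end{lemma}

\begin{proof}
Let $v$ be the monomial valuation of $K'$ with values in $\ZZ^r$, ordered lexicographically, and let $\mathcal O$ be its ring. The residue field is $k$. The $\sigma_i$ preserve $v$ and act trivially on the residue field. Fix a basis of $\mathfrak h=\Lie H$ and let $g\in G(K)$. We claim that the matrix $\Ad g$ has entries in $\mathcal O$.

Suppose not. Then there is a monomial $\mu$ with $v(\mu)>0$ such that $\mu\Ad g$ is integral and has a non-zero reduction $R\in{\rm End}(\mathfrak h)$. For $X\in\mathfrak h$ the operator $\ad(\mu\Ad(g)X)$ is conjugate to $\mu\ad X$. Reducing its characteristic polynomial, we see that $\ad(RX)$ is nilpotent. The equation $\sigma_i(g)=\theta_i(g)$ gives $\theta_iR\theta_i^{-1}=\pm R$. So the image of $R$ is $A$-stable. It therefore contains a common eigenvector $X\neq 0$ of $A$, and $X$ is nilpotent.

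By the Jacobson--Morozov theorem, $[[X,Y],X]=2X$ for some $Y\in\mathfrak h$. This remains true if $Y$ is replaced by its component in the $A$-eigenspace containing $X$. Then $Z=[X,Y]$ is fixed by $A$. By Morozov's lemma \cite[Ch.~VIII, \S 11]{Bo}, $Z$ is the semisimple member of an $\mathfrak{sl}_2$-triple. So $kZ$ is the Lie algebra of a split torus, and this torus lies in $H^A$. This contradiction proves the claim.

Thus the image of $g$ in $H_{\rm ad}$ is an $\mathcal O$-point. As $H\to H_{\rm ad}$ is finite and $\mathcal O$ is integrally closed, $g\in H(\mathcal O)$. Reduction is now a homomorphism $G(K)\to H^A(k)$, and it is the identity on $H^A(k)$. The last assertion follows from Lemma \ref{gen}(1),(2).
\end{proof}

\subsection{Classical groups and groups of types $E_6$, $E_7$}

\begin{prop}\label{herm}
Let $\Phi$ be irreducible and different from $G_2,F_4,E_8$. There is a simply connected group $G$ of type $\Phi$ over $\QQ(t)$ with a rational point of infinite generalized order. If $\Phi$ is $A_n$ $(n\geq 2)$, $D_{2n+1}$ or $E_6$, then $G$ can be taken of any isogeny type.
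\end{prop}

\begin{proof}
Let $H$ be the standard compact $\QQ$-form of the required type. It has a maximal torus $T$, split by $\QQ(\sqrt{-1})$, on whose cocharacters complex conjugation acts as $-1$. So every cocharacter of $T$ gives a $\QQ$-homomorphism from the circle group $x^2+y^2=1$ to $T$. The same holds in $H_{\rm ad}$.

The system $\Phi$ has a minuscule coweight $\omega$, that is, a fundamental coweight on which the roots take only the values $0,\pm1$. Let $\theta$ be conjugation by $\omega(-1)\in H_{\rm ad}(\QQ)$. Let $\lambda$ be a positive multiple of $\omega$ which is a cocharacter of $T$. A root is trivial on $\omega(-1)$ exactly when it vanishes on $\omega$. So $(H^\theta)^\circ$ is the centralizer of $\lambda$, and its connected centre is the image of $\lambda$.

We claim that $\lambda$ is central in $H^\theta$. If $H$ is simply connected, then $H^\theta$ is connected \cite[\S 8]{St}, and the claim follows. For the types in the second assertion, we can choose $\omega$ not conjugate to $-\omega$ under the Weyl group. Then $\lambda$ and $\lambda^{-1}$ are not conjugate in $H$. Every element of $H^\theta$ conjugates $\lambda$ to $\lambda^{\pm1}$, so the claim follows again.

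Hence $a=\lambda\bigl((3+4\sqrt{-1})/5\bigr)$ is a central element of $H^\theta(\QQ)$ of infinite order. As $H(\mathbb R)$ is compact, Lemma \ref{ret} applies with $k=\QQ$ and $r=1$.
\end{proof}

\subsection{Groups of type $E_8$}

Here there is no minuscule coweight, and the Weyl group $W$ contains $-1$. We shall arrange that $(H^A)^\circ$ is a torus and that no other component of $H^A$ has a rational point. The group $F$ below is the extraspecial group $2^{1+6}_+$, which is familiar from centralizers in $E_8$ \cite{Gr}. The use of permutation modules is related to Merkurjev's study of generic torsors under tori \cite{Me}.

\begin{lemma}\label{lat}
Let $X$ be the root lattice of type $E_8$. There are a subgroup $F\subseteq W$ containing $-1$ and an $F$-stable lattice $\Lambda$ with $2X\subseteq\Lambda\subseteq X$ such that:

$(1)$ $F$ acts trivially on $X/\Lambda$, and $\Lambda$ contains no root;

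$(2)$ the centralizer of $F$ in $W$ is $\{\pm1\}$;

$(3)$ every $F$-endomorphism of $X$ that factors through a permutation $\ZZ F$-module has trace divisible by $32$.
\end{lemma}

\begin{proof}
Index the coordinates of $\mathbb R^8$ by $\mathbb F_2^3$. Write $X=X_0\cup(X_0+\rho)$, where $X_0$ consists of the integer vectors with even sum and $\rho=(\frac12,\ldots,\frac12)$. Let $F$ be generated by the translations of $\mathbb F_2^3$ and the sign changes $\diag((-1)^f)$, with $f$ an affine function on $\mathbb F_2^3$. An affine function takes the value $1$ exactly $0$, $4$ or $8$ times, so $F\subseteq W$. We have $|F|=8\cdot 16=128$. Let $\Lambda$ consist of the $x\in\ZZ^8$ whose reduction modulo $2$ is an affine function. It is $F$-stable, and $2X\subseteq\Lambda\subseteq X$.

(1) The integral roots have exactly two odd coordinates, so $\Lambda$ contains no root. If $g$ is the sign change given by $f$, then $(1-g)X_0\subseteq 2\ZZ^8$, and $(1-g)\rho$ reduces to $f$. Let $g$ be a translation. Then $g\rho=\rho$. An element $x\in X_0$ reduces to a function of even weight, that is, to a polynomial of degree at most $2$. So $(1-g)x$ reduces to an affine function.

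(2) All elements of $F$ other than $\pm1$ have trace $0$. So the character of $F$ on $X$ has norm $2\cdot 64/128=1$, and Schur's lemma applies.

(3) It suffices to consider a module $\ZZ[F/F_0]$. As $X$ is unimodular, the two maps have the form $x\mapsto\sum_{gF_0}(x,gy)\,gF_0$ and $gF_0\mapsto gz$, with $y,z\in X^{F_0}$. Their composite has trace $[F:F_0](y,z)$. If $-1\in F_0$, this is $0$. Otherwise $X^{F_0}$ has rank $8/|F_0|$, by the character values. If $|F_0|\leq 4$, the index is divisible by $32$. If $|F_0|=8$, the index is $16$ and $X^{F_0}$ is cyclic; then $(y,z)$ is even, because $X$ is an even lattice.
\end{proof}

\newcommand{\divi}{\operatorname{div}}

\begin{prop}\label{e8}
There are a field $K$ and a $K$-group $G$ of type $E_8$ such that $G(K)$ retracts onto an abelian subgroup containing an element $a$ of infinite order. In particular, $e(a)=\infty$.
\end{prop}

\begin{proof}
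Let $H_0$ be the complex group of type $E_8$, and let $T$ be a maximal torus with character group $X$. Let $M$ be the preimage of $F$ in the normalizer of $T$. Let $A\subseteq T$ be the common kernel of the characters in $\Lambda$. By Lemma \ref{lat}(1), $A$ is an elementary abelian $2$-group centralized by $M$. Moreover, the centralizer $Z$ of $A$ in $H_0$ has identity component $T$, and so it normalizes $T$.

Choose a generically free complex representation $V$ of $M$ and put $k=\CC(V)^M$. Let $H$ be the twist of $H_0$ by the generic $M$-torsor over $k$, with $M$ acting by conjugation. The $k$-points of the twist of an $M$-stable subvariety of $H_0$ are the $M$-equivariant rational maps from $V$ to this subvariety; see \cite{DR}. In particular, $A\subseteq H(k)$, and $A$ acts on $H$ by conjugation. The group $H^A$ is the twist of $Z$, and its identity component is the twist $T'$ of $T$. The Galois group acts on the characters of $T'$ through the whole of $F$. Since $-1\in F$, the torus $T'$ is anisotropic.

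We claim that $H^A(k)=T'(k)$. Let $f\colon V\dashrightarrow Z$ be $M$-equivariant. Its image lies in one coset of $T$. The corresponding element of $W$ commutes with $F$, so it is $\pm1$ by Lemma \ref{lat}(2). Suppose that it is $-1$. Write $f(v)=t(v)n$, where $t(v)\in T$ and $n\in M$ is a fixed lift of $-1$. For $\chi\in X$ put $f_\chi=\chi\circ t\in\CC(V)^\times$.

For $s\in T$ we have $f(sv)=sf(v)s^{-1}=s^2f(v)$, and hence
\begin{equation}\label{wt}
f_\chi(sv)=\chi(s)^2f_\chi(v).
\end{equation}
For $x\in M$ we have $t(xv)=xt(v)x^{-1}\cdot(xnx^{-1}n^{-1})$, and the last factor is a constant in $T$. So $f_{x\chi}(xv)$ is a constant multiple of $f_\chi(v)$.

Let $\mathcal D$ be the free abelian group on the $T$-stable prime divisors of $V$. It is a permutation $\ZZ F$-module. As $T$ is connected, \eqref{wt} shows that $\divi f_\chi\in\mathcal D$. By the above, $\chi\mapsto\divi f_\chi$ is an $F$-homomorphism $X\to\mathcal D$. Each $T$-stable prime divisor is defined by an irreducible polynomial $p$, unique up to a scalar, with $p(sv)=\psi(s)p(v)$ for some $\psi\in X$. Sending the divisor to $\psi$ gives an $F$-homomorphism $\mathcal D\to X$. By \eqref{wt}, the composite of the two maps is multiplication by $2$. Its trace is $16$, which contradicts Lemma \ref{lat}(3). This proves the claim.

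A torsion element of $T'(k)$ is a constant map with value in the finite group $T^F$. On the other hand, $T'(k)$ is infinite, since tori are unirational. So $T'(k)$ contains an element of infinite order. Now apply Lemma \ref{ret}, with the $\theta_i$ given by generators of $A$.
\end{proof}

\section{Anisotropic groups over number fields}

In this section $K$ is a number field, $G\subseteq\SL_n$ is a simple simply connected anisotropic $K$-group, and $a\in G(K)$. We suppose that $e(a)=\infty$ and derive a contradiction. Note that $a$ has infinite order, so it is not central.

Choose a finite set $\Sigma$ of places such that $a$ lies in the group $\Gamma$ of $\Sigma$-integral points of $G$. We require $\Sigma$ to contain the archimedean places and two finite places $v,w$ at which $G$ splits. Write $G_u=G(K_u)$. Let $H$ be the product of the non-compact groups $G_u$ with $u\in\Sigma$, and put $Y=\Gamma\backslash H$. We use the following known results.

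(F1) The group $\Gamma$ is a finitely generated cocompact lattice in $H$ \cite[Ch.~5]{PR}. Its non-central normal subgroups have finite index \cite[Ch.~VIII]{Ma}. We give $Y$ its invariant probability measure.

(F2) Every proper normal subgroup of a factor $G_u$ of $H$ is central \cite[\S 7.2]{PR}.

(F3) The projection of $\Gamma$ to $G_v$ is dense, and every element of $G_v$ that generates an unbounded subgroup is mixing on $Y$. This follows from strong approximation \cite[\S 7.4]{PR} and the Howe--Moore theorem \cite{HM}.

(F4) There are a compact set $\Omega\subset G_w$ and a constant $\kappa$ such that
$$\Bigl\|f-\int_Yf\Bigr\|_2\leq\kappa\sup_{x\in\Omega}\|f(\,\cdot\,x)-f\|_2\qquad\text{for all }f\in L^2(Y).$$
This is the spectral gap theorem of Clozel \cite{Cl}, combined with strong approximation. Outside type $A_1$ it already follows from property (T) of $G_w$.

\begin{lemma}\label{mon}
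Let $J$ be $H$ or $G_v$, and let $f$ be a measurable real function on $J$. Suppose that $f(cx)\geq f(x)$ for almost all $x$, for each $c$ in a dense subset of the $J$-conjugacy class of $a$. Then $f$ is constant almost everywhere.
\end{lemma}

\begin{proof}
The elements $c$ with this property form a submonoid of $J$. It is closed, because translation is continuous for local convergence in measure. So it contains the class of $a$. By Corollary \ref{iso} over the fields $K_u$ and Lemma \ref{gen}(3), we have $e_J(a)<\infty$. Hence the monoid contains the normal closure of $a$, which is $J$ by (F2). So $f$ is invariant under all left translations.
\end{proof}

Let $P$ be the set of non-empty products of $\Gamma$-conjugates of $a$. By assumption, $1\notin P$. The function $d$ in the next proof is the one used to define relative growth in \cite{EP}.

\begin{lemma}\label{del}
There are $b\in P$ and a function $\delta\colon\Gamma\to\ZZ$ such that:

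$(1)$ $\delta(py)\geq\delta(y)$ and $\delta(by)\geq\delta(y)+1$ for all $p\in P$ and $y\in\Gamma$;

$(2)$ for fixed $x,x'\in\Gamma$, the function $y\mapsto\delta(xyx')-\delta(y)$ is bounded.
\end{lemma}

\begin{proof}
Write $x\leq y$ if $yx^{-1}\in P\cup\{1\}$. This is a partial order on $\Gamma$, invariant under left and right multiplication. By (F1), the normal closure $\Delta$ of $a$ has finite index and is finitely generated. Fix a finite symmetric generating set of $\Delta$, with word length $|\cdot|$.

Each generator is a product of conjugates of $a^{\pm1}$. Deleting the conjugates of $a^{-1}$ and appending $a$, we get an upper bound for it in $P$. The product $b_0\in P$ of these bounds satisfies $b_0^{-|y|}\leq y\leq b_0^{|y|}$ for all $y\in\Delta$. So there is a least integer $k=d(y)$ with $y\leq b_0^k$, and $|d(y)|\leq|y|$. The function $d$ is monotone and subadditive, and $d(b_0y)=d(y)+1$. Subadditivity gives $|d(zyz')-d(y)|\leq|z|+|z'|$ for $y,z,z'\in\Delta$.

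Let $\mathcal T$ be a transversal of $\Delta$ in $\Gamma$, and put
$$\delta(y)=\max\{d(tyt'):\ t,t'\in\mathcal T,\ tyt'\in\Delta\},\qquad b=\prod_{t\in\mathcal T}t^{-1}b_0t.$$
For $t\in\mathcal T$ and $p\in P$ we have $tpt^{-1}\geq 1$ and $tbt^{-1}\geq b_0$. This gives (1). For (2), write $tx=zt_1$ and $x't'=t_1'z'$, where $t_1,t_1'\in\mathcal T$ and $z,z'$ lie in a finite subset of $\Delta$. Then $txyx't'=z(t_1yt_1')z'$, so $\delta(xyx')-\delta(y)$ is bounded above. Replacing $x,x'$ by their inverses gives the lower bound.
\end{proof}

Fix two opposite Borel subgroups $T_vV$ and $T_vV^-$ of $G_v$. Choose $s\in T_v$ such that, as $n\to\infty$, we have $s^{-n}xs^n\to 1$ for $x\in V$ and $s^nxs^{-n}\to 1$ for $x\in V^-$.

\begin{lemma}\label{psi}
There is $\psi\in L^2_{\rm loc}(H)$, invariant under right translation by $V$, such that almost everywhere
\begin{equation}\label{mono}
\psi(ph)\geq\psi(h)\quad(p\in P),\qquad\psi(bh)\geq\psi(h)+1.
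\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal F$ be a relatively compact Borel fundamental domain for $\Gamma$ in $H$. Put $\varphi(\gamma f)=\delta(\gamma)$ for $\gamma\in\Gamma$ and $f\in\mathcal F$. By Lemma \ref{del}(1), $\varphi$ satisfies \eqref{mono}. By Lemma \ref{del}(2),

$(*)$ \ $|\varphi(\gamma hx)-\varphi(h)|$ is bounded uniformly in $h\in H$, when $\gamma$ ranges over a finite subset of $\Gamma$ and $x$ over a compact subset of $H$.

Define $f_n\in L^2(Y)$ by $f_n(\Gamma h)=\varphi(hs^n)$ for $h\in\mathcal F$, and let $m_n$ be its mean. Let $h\in\mathcal F$ and $x\in\Omega$. Then $hx\in\gamma\mathcal F$ with $\gamma$ in a fixed finite set. As $x$ commutes with $s$, we have $f_n(\Gamma hx)=\varphi(\gamma^{-1}hs^nx)$. By $(*)$ this differs from $f_n(\Gamma h)$ by a bounded amount, independently of $n$. So (F4) shows that $\|f_n-m_n\|_2$ is bounded.

Put $\varphi_n(h)=\varphi(hs^n)-m_n$. These functions are bounded in $L^2(\mathcal F)$. By $(*)$ they are bounded in $L^2(\gamma\mathcal F)$ for each $\gamma\in\Gamma$. So a subsequence converges to some $\psi$, weakly in $L^2$ of every compact set. The inequalities \eqref{mono} hold for each $\varphi_n$, and they pass to the limit.

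Let $x\in V$ and $x_n=s^{-n}xs^n$. Then
$$\varphi_n(hx)-\varphi_n(h)=\varphi(hs^nx_n)-\varphi(hs^n).$$
This is uniformly bounded by $(*)$. It vanishes unless $\Gamma hs^n$ lies in the image of $\mathcal F\setminus\mathcal Fx_n^{-1}$ in $Y$. The measure of this image tends to $0$, since $x_n\to 1$, and $s$ preserves the measure on $Y$. So the difference tends to $0$ in $L^1_{\rm loc}(H)$. Hence $\psi(hx)=\psi(h)$ almost everywhere.
\end{proof}

\begin{prop}\label{nf}
Let $G$ be a simple simply connected anisotropic group over a number field $K$. Then every element of $G(K)$ has finite generalized order.
\end{prop}

\begin{proof}
Suppose not, and keep the above notation. We may take for $\psi$ a Borel function on $H/V$. Write $H=G_v\times H'$ and $L=T_v\times H'$. The set $V^-LV$ is open in $H$ and has null complement. On it, Haar measure is equivalent to the product measure. For $g\in H$ define functions on $H$ by
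$$\psi_{g,n}(x)=\psi(gs^nxs^{-n}),\qquad\psi_g(x^-lx^+)=\psi(gl)\quad(x^-\in V^-,\ l\in L,\ x^+\in V).$$
Since $\psi$ is $V$-invariant, $\psi_{g,n}(x^-lx^+)=\psi(g\cdot s^nx^-s^{-n}\cdot l)$.

Now $s^nx^-s^{-n}\to 1$ uniformly on compact sets, and translation is continuous on $L^1_{\rm loc}(H)$. So $\psi_{g,n}(x^-lx^+)\to\psi(gl)$ in $L^1_{\rm loc}$, as functions of $(g,x^-,l)$. Pass to a subsequence $(n_j)$ such that, for almost every $g$, we have $\psi_{g,n_j}\to\psi_g$ locally in measure on $H$.

For almost every $g$, every tail of the sequence $(\Gamma gs^{n_j})$ is dense in $Y$. Indeed, let $O\subseteq Y$ be open and non-empty, and let $Y_0$ be the set of $y$ with $ys^{n_j}\notin O$ for all $j\geq j_0$. Then $Y_0\cap Os^{-n_j}$ is empty for these $j$, so $Y_0$ is null by mixing.

Fix $g$ with both properties, and let $k\in H$. Along a further subsequence we have $gs^{n_j}=\gamma_jk_j$, with $\gamma_j\in\Gamma$ and $k_j\to k$. Put $c_j=k_j^{-1}ak_j$. Then $gs^{n_j}c_j=(\gamma_ja\gamma_j^{-1})gs^{n_j}$, so \eqref{mono} gives $\psi_{g,n_j}(c_jx)\geq\psi_{g,n_j}(x)$ for almost all $x$. In the limit,
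$$\psi_g(k^{-1}akx)\geq\psi_g(x)\qquad\text{for almost all }x.$$
As $k$ is arbitrary, $\psi_g$ is constant almost everywhere by Lemma \ref{mon}.

Thus $l\mapsto\psi(gl)$ is essentially constant for almost every $g$. By Fubini's theorem, $\psi$ is invariant under right translation by $L$. In particular, it depends only on the $G_v$-coordinate. By (F3), the $\Gamma$-conjugates of $a$ are dense in its $G_v$-conjugacy class. So \eqref{mono} and Lemma \ref{mon}, now with $J=G_v$, show that $\psi$ is constant. This contradicts $\psi(bh)\geq\psi(h)+1$.
\end{proof}

\section{Proofs of Theorems \ref{tA}, \ref{tB} and \ref{tC}}

\begin{proof}[Proof of Theorem {\rm\ref{tA}}]
Items (1) and (2) are Proposition \ref{herm}. For $E_8$, take $G$, $K$ and $a$ from Proposition \ref{e8}. Both $G$ and $a$ are defined over a finitely generated subfield $K_0$ of $K$. As $G(K_0)\subseteq G(K)$, the generalized order of $a$ in $G(K_0)$ is infinite too.
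\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{tB}}]
Item (1) is Corollary \ref{iso}, and item (2) follows from Proposition \ref{cov}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{tC}}]
Let $K$ be a number field and $a\in G(K)$. As in Lemma \ref{pow}, a positive power of $a$ lifts to the simply connected cover $\tilde G$. We have $\tilde G(K)=\prod_iG_i(K_i)$, where each $G_i$ is simple and simply connected over a number field $K_i$. Corollary \ref{iso} covers the isotropic factors, and Proposition \ref{nf} the anisotropic ones. So $e(a)<\infty$ by Lemma \ref{gen}(1),(3).

If $K$ is not a number field, then it is a finite extension of $K_0(t)$ for some finitely generated field $K_0$. Extend the $t$-adic valuation to $K$. Its residue field $k$ is finitely generated over $\QQ$, so the algebraic numbers in $k$ form a number field. Hence some prime is not a square in $k$, and Proposition \ref{a1} gives a counterexample over $K$.
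\end{proof}

\end{document}
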